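\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ol}{\overline}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\PP}{\mathbb{P}}

\title{Boundary terms in the Lefschetz trace formula\\ for open adic spaces}
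\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove a Lefschetz trace formula, with coefficients, for a separated adic space of finite type over an algebraically closed non-archimedean field. Nothing is assumed about fixed points on the boundary. The boundary contributes only through fixed points whose residue fields are also fixed. We attach a multiplier to these points, and show that their contribution vanishes if the multiplier avoids $1$ and $\infty$. At a non-degenerate fixed point of a smooth boundary, the contribution is the order of an explicit function. For curves this computes all the local terms defined by Mieda.
\end{abstract}

\section{Introduction}
Let $k$ be an algebraically closed complete non-archimedean field with residue field $\kappa$, and put $\Lambda=\mathbb Z/\ell^n\mathbb Z$ for a prime $\ell$ invertible in $\kappa$. Let $X$ be a separated adic space of finite type over $k$, $\ol X$ its universal compactification, and $\partial X=\ol X\setminus X$. We study the trace of a proper endomorphism $f$ of $X$ on $R\Gamma_c(X,\Lambda)$. For a scheme, the Lefschetz--Verdier formula distributes this trace over the fixed locus in a compactification. For adic spaces this fails. The translation $T\mapsto T+1$ of the closed unit disk $\mathbb D$ has trace $1$, while its graph misses the diagonal even in $\ol{\mathbb D}\times\ol{\mathbb D}$.

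The translation does fix the boundary point of $\mathbb D$ set-theoretically. Fujiwara \cite{Fu} obtained a fixed point formula in the algebraizable case by excluding such points, and Huber \cite{Hu2} found their contribution for curves. Mieda \cite[Theorem 3.13]{Mi} proved that the trace equals $\#\Fix f$ for every smooth $X$, provided that $f(x)\ne x$ for all $x\in\partial X$. Recently Abe and Yu \cite{AY} extended this to singular spaces and Zariski-constructible coefficients in characteristic $0$. The coefficients let them treat fixed points outside a Zariski open subset, but they keep Mieda's condition on the ambient quasi-compact space. This condition is restrictive. It fails for $T\mapsto T^q$ on $\mathbb D$, and for $T\mapsto\zeta T$ with $|\zeta|=|\zeta-1|=1$, although the fixed point formula holds for both maps.

In this paper we remove the condition. For $x\in\ol X$, let $\kappa(x)$ be the residue field of the valuation ring $k(x)^+$. We call $x\in\partial X$ an \emph{inertial fixed point} if $f(x)=x$ and $f$ acts trivially on $\kappa(x)$. Let $\partial\Phi$ be the set of these points. The set $\Phi=\Fix f\cup\partial\Phi$ is closed in $\ol X$. Now choose a formal model of $X$, and compactify its special fiber to a scheme $Y$ by adding a Cartier divisor $Z$. Every $x\in\partial\Phi$ specializes to a point of $Z$. If $h$ lifts a local equation of $Z$ there, we call the reduction of $f^*h/h$ at $x$ the \emph{multiplier} of $x$. It is a point of $\PP^1_\kappa$. The following is our main result in the case of smooth spaces and constant coefficients.

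\begin{thm}\label{thm:intro}
Let $X$ be smooth and equidimensional, and let $f\colon X\to X$ be proper.
\begin{enumerate}
\item[i)] Every open and closed subset $D$ of $\Phi$ has a local term $\loc_D(f)\in\Lambda$. It is additive in $D$, it equals $\#\Fix_Df$ if $D\subset X$, and
\[
\Tr\bigl(f^*;R\Gamma_c(X,\Lambda)\bigr)=\loc_\Phi(f).
\]
If $\Fix f$ is proper, the trace is therefore $\#\Fix f+\loc_{\partial\Phi}(f)$.
\item[ii)] Let $D\subset\partial\Phi$ be open and closed. If, for some choice of $(Y,Z)$, the multiplier takes neither of the values $1$ and $\infty$ on $D$, then $\loc_D(f)=0$. If this holds for $D=\partial\Phi$, then $\Fix f$ is proper and the trace is $\#\Fix f$.
\item[iii)] If $X$ is a curve and $\Fix f$ is proper, then $\loc_{\{x\}}(f)=\ord_x(1-f^*h/h)$ for every $x\in\partial\Phi$, where $h$ is a parameter at $x$.
\end{enumerate}
\end{thm}

Parts i) and ii) are proved for singular spaces, for cohomological correspondences on dualizable complexes, and in every characteristic (Theorems \ref{thm:LTF} and \ref{thm:vanishing}). Mieda's theorem is the case in which $\partial\Phi$ is empty because no boundary point is fixed at all. Neither of the two values in ii) can be allowed, even for automorphisms (Example \ref{exa:sharp}). Part iii) is the one-dimensional case of a formula valid in every dimension (Theorem \ref{thm:explicit}). It also computes the local terms for curves defined in \cite[\S3.4]{Mi}, which were expected there to have a valuation-theoretic description like Huber's.

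Our results are incomplete in two respects. In dimension at least $2$ we do not compute every boundary term, and we do not prove that these terms are always integers independent of $\ell$. Also, ii) asks for one pair $(Y,Z)$ that works on all of $D$. We can let the pair vary from point to point only when no multiplier is $\infty$ (Corollary \ref{cor:wild}).

Mieda observed that the scheme-theoretic proof breaks down because a K\"unneth morphism $\tau$ on $\ol X\times\ol X$ is not an isomorphism. He compensated by enlarging the support of the correspondence. We use his two sheaves but enlarge the diagonal instead, to a closed set on whose cohomology $\tau$ is an isomorphism. This is checked on compactified special fibers, whose use goes back to Fujiwara. Part ii) is an adic counterpart of Varshavsky's theorem on transversal local terms \cite{Va}, and the idea of using Verdier's monodromy theorem \cite{Ve} comes from there. Blowing up the product of the boundary with itself is familiar from Kato and Saito \cite{KS}.

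The paper is organized as follows. Section 2 constructs formal models of $\ol X$ and proves a K\"unneth formula for nearby cycles. Section 3 defines the local terms and proves the trace formula. Section 4 contains the vanishing theorem and its applications. In Section 5 we calculate boundary terms at smooth points.

\bigbreak
\noindent{\bfseries Notation}\quad
We write $k^+$ for the valuation ring of $k$, fix a pseudo-uniformizer $\varpi$, and put $S=\Spa(k,k^+)$. Products are taken over $S$, $k^+$ or $\kappa$, as appropriate. Sheaves are \'etale sheaves of $\Lambda$-modules, and $\otimes$, $\boxtimes$ are derived. Subsets of adic spaces are regarded as pseudo-adic spaces. The letter $j$ denotes the inclusion into a compactification, and $\delta$ a diagonal. All direct images below have finite cohomological dimension and commute with filtered colimits (cf.\ \cite[Lemma 2.3.13, Corollary 2.8.3]{Hu1}). Hence an assertion about bounded above complexes that is stable under triangles and direct sums may be checked on a generating family of sheaves.

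\section{Compactified formal models}
\subsection{Specialization maps}
Let $X$ be separated of finite type over $S$. A point $x$ of its universal compactification $\ol X$ \cite[Theorem 5.1.5]{Hu1} is a pair $(x^0,V)$. Here $x^0$ is a rank one point of $X$, and $V$ is a valuation ring of $\kappa(x^0)$ containing $\kappa$. The residue field of $V$ is $\kappa(x)$. The formation of $\ol X$ is functorial and commutes with products.

\begin{defn}
A \emph{compactified model} $M=(\fX,Y,Z)$ of $X$ consists of an admissible formal model $\fX$ with special fiber $U=\fX\otimes_{k^+}\kappa$, a proper $\kappa$-scheme $Y$, an effective Cartier divisor $Z\subset Y$, and an isomorphism $U\cong Y\setminus Z$. We say that $M'$ \emph{dominates} $M$ if there is a morphism of models $\fX'\to\fX$ whose special fiber extends to $Y'\to Y$.
\end{defn}

In this situation $U'\to U$ is proper, so $Z'$ is set-theoretically the inverse image of $Z$. By Raynaud's theory of models and Nagata's theorem, followed by blowing up the boundary, compactified models exist and any two are dominated by a third.

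\begin{lem}\label{lem:model}
There is a formal scheme $\fX_Y$ of type (S) in the sense of \cite[\S1.9]{Hu1} whose underlying space and \'etale site are those of $Y$, whose restriction to $U$ is $\fX$, and whose generic fiber is $\ol X$. Its specialization map $\lambda\colon\ol X\to Y$ sends $(x^0,V)$ to the center of $V$. This map is closed and surjective, and $\lambda^{-1}(U)=X$.
\end{lem}

\begin{proof}
Let $\Spec R\subset Y$ be an affine open subset on which $Z$ is principal. Its intersection with $U$ is affine, and underlies an open subset $\Spf A_0$ of $\fX$. Let $A\subset A_0$ be the inverse image of $R\subset A_0\otimes\kappa$.

Since $\varpi A_0\subset A\subset A_0$, the ring $A$ is $\varpi$-adically complete, and $A[1/\varpi]=A_0[1/\varpi]$ is strongly noetherian. The map $A/\varpi A\to R$ is surjective with nil kernel. The construction commutes with completed localization, so the $\Spf A$ glue to a formal scheme of type (S).

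The generic fiber of $\Spf A$ has the same structure sheaf on $\Spa(A_0[1/\varpi],A_0)$ as $X$. Its points are the pairs $(x^0,V)$ with $x^0$ in this affinoid and with $R$ mapping into $V$. Since $Y$ is proper, every pair $(x^0,V)$ has exactly one center on $Y$. Thus the generic fibers glue to $\ol X$.

A specialization of $\lambda(x)$ lifts to $\ol X$, by composing $V$ with a suitable valuation ring of $\kappa(x)$. Hence the spectral map $\lambda$ is closed. Its image contains the dense subset $U$.
\end{proof}

Specialization maps from adic spaces to schemes are studied systematically in \cite{GW}. We need only Huber's base change theorem for formal schemes of type (S) \cite[Corollary 3.5.11 ii)]{Hu1}. It says that, for a locally closed subset $W\subset Y$,
\begin{equation}\label{eq:bc}
(R\lambda_*\mathcal E)|_W\cong R\lambda_*\bigl(\mathcal E|_{\lambda^{-1}(W)}\bigr).
\end{equation}
In particular, $R\lambda_*$ commutes with extension by zero from an open subset of $Y$. We write $\Psi$ for the direct image along $X_{\text{\'et}}\to U_{\text{\'et}}$.

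The product of $M$ with itself is a compactified model of $X\times X$. Put
\[
P=\ol X\times\ol X,\qquad \Theta_M=\lambda^{-1}\bigl(\delta(Z)\bigr)\subset P,\qquad \Theta=\bigcap_M\Theta_M.
\]
The $\Theta_M$ form a cofiltered family of closed subsets.

\begin{lem}\label{lem:inertial}
A point $z\in P$ lies in $\Theta$ if and only if $\pr_1(z)$ and $\pr_2(z)$ are the same point $x\in\partial X$ and the two embeddings $\kappa(x)\to\kappa(z)$ coincide.
\end{lem}

\begin{proof}
We have $z\in\Theta_M$ if and only if the two morphisms $\Spec\kappa(z)\to Y$ coincide and land in $Z$. This proves the ``if'' part.

Let $z\in\Theta$, and write $\pr_i(z)=(x_i^0,V_i)$. Let $Y_i\subset Y$ be the reduced closure of $\lambda(x_i^0)$. Suppose $x_1^0\ne x_2^0$. Then these points have disjoint closures in $X$. Since $|X|=\varprojlim|U|$, there is a model with $Y_1\cap Y_2\cap U=\varnothing$. Blowing up $Y$ along $Y_1\cap Y_2$ separates $Y_1$ from $Y_2$, which contradicts $z\in\Theta$. So $x_1^0=x_2^0$; call this point $x^0$.

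Let $e\in\kappa(x^0)^\times$. For a suitable $\fX$, the element $e$ is a rational function on $Y_1$. We can arrange that it is a morphism $Y_1\to\PP^1$. First lift its ideal of indeterminacy to a finitely generated open ideal of $\fX$ and blow up; this makes $e$ a morphism on $Y_1\cap U$. Then remove the remaining indeterminacy by a blow-up centered in $Z$.

For such a model, $z\in\Theta_M$ implies that the two places $\kappa(x^0)\to\kappa(z)\cup\{\infty\}$ have the same value at $e$. As $e$ is arbitrary, the places coincide.
\end{proof}

\subsection{K\"unneth formula}
\begin{prop}\label{prop:kunneth}
For $i=1,2$, let $\fX_i$ be a formal model of a separated adic space $X_i$ of finite type over $S$, and let $\cF_i$ be a bounded above complex on $X_i$. Then $\Psi\cF_1\boxtimes\Psi\cF_2\to\Psi(\cF_1\boxtimes\cF_2)$ is an isomorphism.
\end{prop}

\begin{proof}
Suppose first that $\cF_1=\cF_2=\Lambda$. The complex $\Psi\Lambda$ is constructible for every admissible formal scheme \cite[\S1.1]{Be}. So it suffices to compare stalks at a closed point $(y_1,y_2)$. By \eqref{eq:bc}, the map on stalks is the K\"unneth map for $\lambda^{-1}(y_1)\times\lambda^{-1}(y_2)$ with constant coefficients. This is an isomorphism by \cite[Proposition 3.5]{Mi}.

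In general we may assume $\cF_i=e_{i!}\Lambda$, where $e_i$ is a composite of quasi-compact open immersions and finite \'etale morphisms. Indeed, these sheaves generate \cite[Lemma 2.2.8]{Hu1}. Such an $e_i$ is the generic fiber of a morphism $\mathfrak V_i\to\fX_i$ that is a composite of open immersions and proper morphisms. The functor $\Psi$ commutes with $!$-push-forward along open immersions by \eqref{eq:bc}, and along proper morphisms by functoriality. The assertion therefore follows from the constant case on $\mathfrak V_1\times\mathfrak V_2$ and the K\"unneth formula for $!$-push-forward of schemes.
\end{proof}

\section{Lefschetz trace formula with boundary terms}
\subsection{The thickened diagonal}
Let $K_X$ be the $!$-pull-back of $\Lambda$ from $S$. Let $\cF$ be a bounded complex of finite Tor-dimension on $X$, and put $\cG=R\mathcal Hom(\cF,K_X)$. We assume that $\cF$ is \emph{dualizable}, meaning that $\cG$ is bounded and the canonical map
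\begin{equation}\label{eq:dual}
\cG\boxtimes\cF\longrightarrow R\mathcal Hom(\pr_1^*\cF,\pr_2^!\cF)
\end{equation}
is an isomorphism. By Poincar\'e duality, this holds if $X$ is smooth and $\cF$ is locally free of finite rank. If $k$ has characteristic $0$, it holds for every $X$ and every Zariski-constructible complex of finite Tor-dimension \cite[\S2]{AY}.

Following \cite{Mi}, consider the complexes
\[
\cA=Rj_*\cG\boxtimes j_!\cF,\qquad \cB=R(j\times1)_*(1\times j)_!(\cG\boxtimes\cF)
\]
on $P$. The canonical map $\tau\colon\cA\to\cB$ is the identity over $X\times X$.

\begin{prop}\label{prop:acyclic}
\begin{enumerate}
\item[i)] The cup product followed by $\tau$ is an isomorphism
\[
\theta\colon R\Gamma(X,\cG)\otimes R\Gamma_c(X,\cF)\longrightarrow R\Gamma(P,\cB).
\]
\item[ii)] We have $R\Gamma(\Theta,\cB)=0$. More generally, $R\Gamma(\Theta\cap\lambda^{-1}(W\times W),\cB)=0$ for every compactified model and every open subset $W\subset Y$.
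\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:bc} and Proposition \ref{prop:kunneth}, on $Y\times Y$ we have
\[
R\lambda_*\cB\cong R(j\times1)_*(\Psi\cG\boxtimes j_!\Psi\cF)\cong Rj_*\Psi\cG\boxtimes j_!\Psi\cF.
\]
The second isomorphism is the K\"unneth formula for direct images of schemes over a field \cite[Th.\ finitude, 1.9]{De}. Taking global sections and using the same formula again gives i).

The last complex vanishes on $Y\times Z$. By \eqref{eq:bc}, assertion ii) therefore holds with $\Theta_M$ in place of $\Theta$. Now pass to the colimit over all dominating models.
\end{proof}

\begin{defn}
Put $\Delta=\delta(\ol X)$. The \emph{thickened diagonal} is the closed subset $\Delta^+=\Delta\cup\Theta$ of $P$.
\end{defn}

We have $\Delta\cap\Theta=\delta(\partial X)$ and $\Delta^+\setminus\Theta=\delta(X)$. The complex $\cA$ vanishes on $\Theta$. So, by Proposition \ref{prop:acyclic} ii), $\tau$ induces an isomorphism
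\[
R\Gamma_c(X,\cG\otimes\cF)=R\Gamma(\Delta^+,\cA)\xrightarrow{\ \cong\ }R\Gamma(\Delta^+,\cB).
\]
Let $\Tr_X\colon H^0_c(X,\cG\otimes\cF)\to H^0_c(X,K_X)\to\Lambda$ be evaluation followed by adjunction. Through the isomorphism above it defines a functional
\[
\textstyle\int\colon H^0(\Delta^+,\cB)\longrightarrow\Lambda.
\]

\subsection{Local terms}
Let $\Gamma$ be separated of finite type over $S$, and let $\gamma=(\gamma_1,\gamma_2)\colon\Gamma\to X\times X$ be a morphism with $\gamma_1$ proper. A cohomological correspondence $u\colon\gamma_1^*\cF\to\gamma_2^!\cF$ acts by
\[
u_*\colon R\Gamma_c(X,\cF)\to R\Gamma_c(\Gamma,\gamma_1^*\cF)\xrightarrow{u}R\Gamma_c(\Gamma,\gamma_2^!\cF)\to R\Gamma_c(X,\cF).
\]
For $\gamma=(f,\id)$, $\cF=\Lambda$ and $u=\id$, this is $f^*$.

Let $\ol\gamma\colon\ol\Gamma\to P$ be the induced proper morphism. As $\gamma_1$ is proper, $\ol\gamma_1^{-1}(X)=\Gamma$ \cite[Remark 2.16]{Mi}. Put
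\[
\Phi=\ol\gamma^{-1}(\Delta^+),\qquad \partial\Phi=\ol\gamma^{-1}(\Theta)=\Phi\setminus\Gamma.
\]
Then $\Phi\cap\Gamma=\Fix\gamma$. By Lemma \ref{lem:inertial}, this notation agrees with that of the introduction.

By \eqref{eq:dual} and adjunction, $u$ is a morphism $R\gamma_*\Lambda\to\cG\boxtimes\cF$. Apply $R(j\times1)_*(1\times j)_!$ to it. Since $\Gamma\to X\times\ol X$ is proper, the source becomes $R\ol\gamma_*Rj_*\Lambda$. Composing with $\Lambda\to Rj_*\Lambda$, we get
\[
\ol u\colon R\ol\gamma_*\Lambda\longrightarrow\cB.
\]
By proper base change, its restriction to $\Delta^+$ induces a map $H^0(\Phi,\Lambda)\to H^0(\Delta^+,\cB)$, again denoted by $\ol u$.

\begin{defn}
For an open and closed subset $D\subset\Phi$ with characteristic function $1_D$, put $\loc_D(u)=\int\ol u(1_D)$.
\end{defn}

This is additive in $D$. Since $1_D$ is a section of $\ol\gamma_*\Lambda$ supported on $\ol\gamma(D)$, the class $\ol u(1_D)$ has a canonical lift
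\[
c_D\in H^0_{\ol\gamma(D)}(\Delta^+,\cB).
\]

\begin{thm}\label{thm:LTF}
\begin{enumerate}
\item[i)] The complex $R\Gamma_c(X,\cF)$ is perfect. For every partition of $\Phi$ into open and closed subsets $D_1,\dots,D_r$,
\[
\Tr\bigl(u_*;R\Gamma_c(X,\cF)\bigr)=\sum_{i=1}^r\loc_{D_i}(u).
\]
\item[ii)] An open and closed subset $D$ of $\Fix\gamma$ that is proper over $S$ is open and closed in $\Phi$, and $\loc_D(u)$ is the usual Lefschetz--Verdier local term. In the setting of \cite[Definition 2.6]{Mi}, with $u$ the Gysin map, it is $\#\Fix_D\gamma$.
\item[iii)] Let $W\subset Y$ be an open subset containing $\lambda(\ol\gamma_1(D))$. Then $\loc_D(u)$ depends only on the restrictions of $(X,\cF)$ to $\lambda^{-1}(W)$ and of $(\ol\gamma,u)$ to a neighborhood of $D$.
\end{enumerate}
\end{thm}

\begin{proof}
i) Put $E=R\Gamma_c(X,\cF)$, so that $R\Gamma(X,\cG)=E^\vee=R\Hom(E,\Lambda)$. Evaluation gives a map
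\[
\cB\otimes\pr_1^*j_!\cF=(j\times j)_!\bigl((\cG\otimes\cF)\boxtimes\cF\bigr)\longrightarrow(j\times j)_!\,\pr_2^!\cF.
\]
Pulling back by $\pr_1$, multiplying, and integrating along $\pr_2$, we obtain $a\colon R\Gamma(P,\cB)\to R\Hom(E,E)$. It has two properties, as in \cite[Propositions 2.18 and 3.12]{Mi}.

First, $a\circ\theta$ is the canonical map $E^\vee\otimes E\to R\Hom(E,E)$. This follows from the associativity of cup products, because integration along $\pr_2$ is the base change of integration on $X$.

Second, $a$ sends the class $\ol u(1)\in H^0(P,\cB)$ to $u_*$. Indeed, the projection formula gives
\[
R\ol\gamma_*\Lambda\otimes\pr_1^*j_!\cF=(j\times j)_!R\gamma_*\gamma_1^*\cF,
\]
and $\ol u\otimes\id$ followed by evaluation is the extension by zero of the map $R\gamma_*\gamma_1^*\cF\to\pr_2^!\cF$ adjoint to $u$.

Apply these two facts to the identity correspondence. They show that $\id_E$ comes from $H^0(E^\vee\otimes E)$, so $E$ is perfect. For general $u$, they show that the trace of $u_*$ is the image of $\theta^{-1}(\ol u(1))$ under $E^\vee\otimes E\to\Lambda$. Now $\theta$ factors through $R\Gamma(P,\cA)$, and restricting an external product to the diagonal gives the cup product. So this image is $\int\ol u(1)|_{\Delta^+}=\loc_\Phi(u)$.

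ii) The set $D$ is closed in $\Phi$ by properness, and open because $\Gamma$ is open in $\ol\Gamma$. Its image $C$ lies in the open subset $\delta(X)$ of $\Delta^+$. So $c_D$ is the class in $H^0_C(X,\cG\otimes\cF)$ obtained by restricting $u$ to the diagonal and taking the part supported on $D$. The usual local term is by definition $\Tr_X$ of this class.

iii) Put $T=\lambda^{-1}(\lambda(\ol\gamma_1(D)))$, a closed subset of $\ol X$ contained in $\lambda^{-1}(W)$. By Proposition \ref{prop:acyclic} ii), $\tau$ induces
\[
H^0_T\bigl(\ol X,j_!(\cG\otimes\cF)\bigr)\cong H^0_{\Delta^+\cap(T\times T)}(\Delta^+,\cB).
\]
By excision, this isomorphism and the image of $c_D$ in its target depend only on the stated restrictions. On the source, $\Tr_X$ factors through the trace map of $X\cap\lambda^{-1}(W)$.
\end{proof}

\begin{rem}
The universal compactification maps to every other compactification, and sends boundary to boundary. Hence the hypothesis of \cite[Theorem 3.13]{Mi} implies $\partial\Phi=\varnothing$, and that theorem is a special case of i) and ii).
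\end{rem}

\subsection{Localization on the boundary}
Let $C\subset\Theta$ be a closed subset disjoint from $\Delta$. Excision and Proposition \ref{prop:acyclic} ii) give
\[
\partial\colon H^{-1}(\Theta\setminus C,\cB)\xrightarrow{\ \cong\ }H^0_C(\Theta,\cB)=H^0_C(\Delta^+,\cB).
\]
Let $\partial_X\colon H^{-1}(\partial X,\delta^*\cB)\to H^0_c(X,\cG\otimes\cF)$ be the connecting map of the pair $(\ol X,\partial X)$.

\begin{lem}\label{lem:linking}
For $\beta\in H^{-1}(\Theta\setminus C,\cB)$ we have $\int\partial\beta=\pm\Tr_X\partial_X(\delta^*\beta)$, with a universal sign.
\end{lem}

\begin{proof}
Put $B=\Delta\cap\Theta$, and omit the coefficients $\cB$. Then
\[
H^0(\Delta^+,B)=H^0(\Delta,B)\oplus H^0(\Theta,B).
\]
The coboundary of $\beta|_B$ in this group has the components $\partial_X(\delta^*\beta)$ and, up to the sign convention for $\partial$, the image of $\partial\beta$. The coboundary maps to zero in $H^0(\Delta^+)$. So its two components have opposite images there.
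\end{proof}

\section{Vanishing of boundary terms}
\subsection{Statement}
Fix a compactified model $M$. Let $\widetilde Y$ be the blow-up of $Y\times Y$ along $Z\times Z$. If $h$ is a local equation of $Z$, then $\pr_1^*h,\pr_2^*h$ is a regular sequence. So the part of $\widetilde Y$ over $\delta(Z)$ is $Z\times\PP^1$, with coordinate $\pr_1^*h/\pr_2^*h$. This coordinate does not depend on $h$.

With the pulled back boundary divisor, $\widetilde Y$ is part of a compactified model of $X\times X$. Let $\tilde\lambda\colon P\to\widetilde Y$ be its specialization map. Then $\Theta_M=\tilde\lambda^{-1}(Z\times\PP^1)$.

\begin{defn}
The \emph{multiplier} is the closed continuous map
\[
m_M\colon\Theta_M\xrightarrow{\ \tilde\lambda\ }Z\times\PP^1\xrightarrow{\ p\ }\PP^1_\kappa.
\]
For $z\in\partial\Phi$ we write $m_M(z)$ for $m_M(\ol\gamma(z))$.
\end{defn}

From now on, $h$ also denotes a lift of the local equation to $\fX_Y$. Then $m_M(z)$ is the reduction of $\gamma_1^*h/\gamma_2^*h$ at $z$, and it is $\infty$ exactly when $|\gamma_1^*h|>|\gamma_2^*h|$ at $z$. The multiplier is $1$ on $\delta(\partial X)$. It does not change if we pass to a dominating model and pull back $Z$.

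\begin{thm}\label{thm:vanishing}
Let $D$ be an open and closed subset of $\partial\Phi$. Assume that, for some compactified model $M$, we have $m_M(z)\notin\{1,\infty\}$ for all $z\in D$. Then $D$ is open and closed in $\Phi$, and $\loc_D(u)=0$.

If the assumption holds for $D=\partial\Phi$, then $\Fix\gamma$ is proper over $S$ and
\[
\Tr\bigl(u_*;R\Gamma_c(X,\cF)\bigr)=\loc_{\Fix\gamma}(u).
\]
\end{thm}

\subsection{Proof of Theorem \ref{thm:vanishing}}
We begin with a statement about schemes. Let $\iota\colon U\times Y\to\widetilde Y$ be the open immersion.

\begin{lem}\label{lem:monodromic}
Let $\cG'$ and $\cF'$ be bounded above complexes on $U$, and put
\[
\mathcal M=R\iota_*(\cG'\boxtimes j_!\cF')\big|_{Z\times\PP^1},\qquad \mathcal N=Rp_*\mathcal M.
\]
Then $\mathcal N_\infty=0$, and all specialization maps of $\mathcal N|_{\mathbb G_m}$ are isomorphisms.
\end{lem}

\begin{proof}
We may assume that $\cG'$ and $\cF'$ are constructible flat sheaves. Call a constructible complex on $Z\times\mathbb A^1$ \emph{monodromic} if its cohomology sheaves are locally constant and tame on every geometric fiber of $Z\times\mathbb G_m\to Z$. We claim that $\mathcal M$ is monodromic in the coordinate $w=\pr_2^*h/\pr_1^*h$, and vanishes on $w=0$.

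The claim is local, so let $Y_1\subset Y$ be an affine open subset on which $Z$ has an equation $h$. The deformation to the normal cone of $Z\cap Y_1$ is
\[
\mathcal D=\{(y,w,t)\in Y_1\times\mathbb A^2\mid h(y)=wt\}.
\]
The chart of $\widetilde Y$ over $Y_1\times Y_1$ on which $w$ is regular is the fiber product of $h\colon Y_1\to\mathbb A^1$ and $t\colon\mathcal D\to\mathbb A^1$. In this chart, $U\times Y$ is the locus $t\ne0$.

Let $I$ be the inertia group of $\mathbb A^1$ at $0$. Nearby cycles over a trait commute with external products \cite[Th\'eor\`eme 4.7]{Il}. So the restriction of $R\iota_*(\cG'\boxtimes j_!\cF')$ to $t=0$ is
\[
R\Gamma\bigl(I,\;R\psi_h\cG'\boxtimes\mathrm{sp}_Z(j_!\cF')\bigr),
\]
where $\mathrm{sp}_Z$ is Verdier's specialization to the normal cone. Verdier proved that $\mathrm{sp}_Z$ of a constructible complex is monodromic, and that its restriction to the zero section is the restriction of the original complex to $Z$ \cite[(SP1), (SP5)]{Ve}. In our case the latter is zero. The cohomology of $I$ with coefficients in a constructible sheaf consists of invariants and twisted coinvariants, and these operations preserve monodromic sheaves. The claim follows.

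Proper base change now gives $\mathcal N_\infty=0$. By \cite[Proposition 5.1]{Ve}, each cohomology sheaf of $\mathcal M|_{Z\times\mathbb G_m}$ becomes a pull-back from $Z$ after a base change $w=v^N$, with $N$ invertible in $\kappa$. Its higher direct images under $p$ are therefore locally constant on $\mathbb G_m$. By the spectral sequence, so are the cohomology sheaves of $\mathcal N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vanishing}]
Since $m_M\ne1$ on $D$, the closed set $C=\ol\gamma(D)$ does not meet $\Delta$. Hence $\Phi\setminus D=\ol\gamma^{-1}(\Delta)\cup(\partial\Phi\setminus D)$ is closed, and $D$ is open in $\Phi$. The set $F=m_M(C)$ is closed in $\PP^1$ and contains neither $1$ nor $\infty$. In particular, it is finite.

By Lemma \ref{lem:linking}, it suffices to show that the restriction map
\[
H^{-1}\bigl(\Theta\setminus m_M^{-1}(F),\cB\bigr)\longrightarrow H^{-1}\bigl(\delta(\partial X),\cB\bigr)
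\]
is zero. The source is a colimit over models dominating $M$, and we may equip these with the pull-back of $Z$. So it is enough to prove the same statement with $\Theta_M$ in place of $\Theta$, for an arbitrary $M$.

By \eqref{eq:bc} and Proposition \ref{prop:kunneth}, we have $R\tilde\lambda_*\cB=R\iota_*(\Psi\cG\boxtimes j_!\Psi\cF)$. Let $\mathcal N$ be the complex of Lemma \ref{lem:monodromic} for $\cG'=\Psi\cG$ and $\cF'=\Psi\cF$. Since $\delta(\partial X)\subset m_M^{-1}(1)$, our restriction map factors through
\[
H^{-1}\bigl(m_M^{-1}(\PP^1\setminus F),\cB\bigr)\longrightarrow H^{-1}\bigl(m_M^{-1}(1),\cB\bigr).
\]
By \eqref{eq:bc} and proper base change, this is the composite
\[
H^{-1}(\PP^1\setminus F,\mathcal N)\longrightarrow H^0\bigl(\PP^1\setminus F,\mathcal H^{-1}\mathcal N\bigr)\longrightarrow(\mathcal H^{-1}\mathcal N)_1.
\]
A section in the middle group vanishes at $\infty$, hence at the generic point. It then vanishes at $1$, because the specialization map at $1$ is injective. Thus $\loc_D(u)=0$.

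If $D=\partial\Phi$, then $\Fix\gamma$ is closed in $\ol\Gamma$, hence proper. The last assertion follows from Theorem \ref{thm:LTF}.
\end{proof}

\subsection{Applications}
Call $z\in\partial\Phi$ \emph{wild} if $m_M(z)=1$ for every compactified model $M$.

\begin{cor}\label{cor:wild}
Assume that $m_M(z)\ne\infty$ for all $M$ and all $z\in\partial\Phi$. Then $\loc_D(u)=0$ for every open and closed subset $D\subset\partial\Phi$ without wild points.
\end{cor}

\begin{proof}
Each $m_M(\partial\Phi)$ is closed in $\PP^1$ and omits $\infty$. So $m_M$ is locally constant on $\partial\Phi$. By quasi-compactness, $D$ is a finite disjoint union of open and closed subsets, on each of which some $m_M$ is a constant other than $1$ and $\infty$. Apply Theorem \ref{thm:vanishing} to each of them.
\end{proof}

The assumption holds, for instance, for automorphisms of finite order, since these act trivially on the value group of a fixed point. The next corollary is the boundary half of Deligne's conjecture (cf.\ \cite{Fu}) for lifts of Frobenius.

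\begin{cor}
Assume that $(Y,Z)$ is defined over $\mathbb F_q\subset\kappa$. Let $\varphi$ be a $k^+$-endomorphism of $\fX$ lifting the Frobenius $\kappa$-endomorphism of $U$. Given $\gamma$, put $\gamma^{(r)}=(\varphi^r\circ\gamma_1,\gamma_2)$. For all large $r$, the space $\Fix\gamma^{(r)}$ is proper, and every cohomological correspondence $u$ on $\gamma^{(r)}$ satisfies $\Tr(u_*)=\loc_{\Fix\gamma^{(r)}}(u)$.
\end{cor}

\begin{proof}
The morphism $\varphi$ is finite. For $z\in\ol\Gamma$ put $a_i(z)=|\gamma_i^*h|(z)\le1$, where $h$ lifts an equation of $Z$ near $\lambda(\ol\gamma_i(z))$.

The open sets $\{a_1^N\le a_2\}$, for $N\ge1$, cover $\ol\Gamma$. Otherwise some point would have a generization with $a_1=1>a_2$, contradicting $\ol\gamma_1^{-1}(X)=\Gamma$. By quasi-compactness, one $N$ works everywhere.

Frobenius pulls $Z$ back to $qZ$. So passing to $\gamma^{(r)}$ replaces $a_1$ by $a_1^{q^r}$. If $q^r>N$, then $a_1^{q^r}<a_2$ on the boundary. All multipliers of $\gamma^{(r)}$ for this model are then $0$.
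\end{proof}

\begin{exa}
Let $X$ be a smooth equidimensional closed subspace of the polydisk with coordinates $T_1,\dots,T_N$, and let $f\colon X\to X$ be proper. Assume the Rouch\'e type condition
\[
\max_i|f^*T_i-T_i|=\max_i|f^*T_i|\qquad\text{at every }x\in\partial X\text{ with }f(x)=x.
\]
Then the trace of $f^*$ is $\#\Fix f$. To see this, take for $\fX$ the closure of $X$ in the formal polydisk, for $Y$ the closure of $U$ in $\PP^N$, and for $Z$ the hyperplane at infinity. Let $x\in\partial\Phi$, and let $|T_i|$ be maximal at $x$. Then $h=1/T_i$, and $f$ fixes the reductions of all the ratios $T_{i'}/T_i$. So the condition reads $|1-T_i/f^*T_i|=1$, that is, $m_M(x)\notin\{1,\infty\}$.
\end{exa}

\begin{exa}\label{exa:sharp}
The translation of $\mathbb D$ has multiplier $1$ and boundary term $1$. So the value $1$ cannot be allowed in Theorem \ref{thm:vanishing}.

For the value $\infty$, take
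\[
X=\{|T_1|=|T_2|=1\},\qquad f(T_1,T_2)=(T_1^2T_2,\,T_1T_2).
\]
The cohomology of $X$ is that of $\mathbb G_m^2$, so the trace is $1-3+1=-1$. There is one fixed point, and it is transversal. The boundary term is thus $-2$.

Yet the multiplier for $Y=\PP^1\times\PP^1$ with its toric boundary is never $1$. Indeed, let $x\in\partial X$ be fixed. The lattice of monomials of absolute value $1$ at $x$ is saturated, stable under $f^*$, and not all of $\mathbb Z^2$. It is zero, because the matrix of $f$ has irrational eigenvalues. As $h$ and $f^*h$ are distinct monomials, $|f^*h|\ne|h|$ at $x$.
\end{exa}

\section{Boundary terms at smooth points}
\subsection{Statement}
In this section $X$ is smooth of pure dimension $d\ge1$, $f\colon X\to X$ is proper, and $\cF=\Lambda$. Let $y\in Z$ be a closed point at which $Y$ and $Z$ are smooth. A \emph{coordinate system} at $y$ is a family $h,s_2,\dots,s_d$ of sections of $\mathcal O_{\fX_Y}$ near $y$ that lifts a regular system of parameters, with $h$ lifting an equation of $Z$.

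The standard example is $X_0=\mathbb D\times(\PP^1)^{d-1}$, with its obvious model $\fX_0$, with $Y_0=(\PP^1)^d$, $y_0=(\infty,0,\dots,0)$ and $h=1/T$. Every coordinate system defines an \'etale morphism from a neighborhood of $y$ in $\fX_Y$ to $(\fX_0)_{Y_0}$, sending $y$ to $y_0$. Indeed, it is \'etale over $U$ by the fiberwise criterion, and the construction of Lemma \ref{lem:model} commutes with \'etale base change. In particular it identifies the tubes $\lambda^{-1}(y)$ and $\lambda^{-1}(y_0)$.

Suppose that $f$ maps $\lambda^{-1}(y)$ into itself. Let $Y''$ be a smooth affine neighborhood of $y$. Since $\lambda$ is closed, there is a smaller affine neighborhood $Y'$ with $f(\lambda^{-1}Y')\subset\lambda^{-1}Y''$. Over these smooth open subsets, the rings $A$ of Lemma \ref{lem:model} are integrally closed in $A[1/\varpi]$. So $f$ extends to the formal models, and reduces to a morphism $\tilde f\colon Y'\to Y''$. It fixes $y$ and preserves $Z$.

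We call $y$ \emph{non-degenerate} if $1$ is not an eigenvalue of $\tilde f$ on the tangent space $T_yZ$. Choose a coordinate system $(h,s)$, and put $s_i'=s_i-f^*s_i$. If $y$ is non-degenerate, $(h,s')$ is again a coordinate system. So there is exactly one point $x\in\lambda^{-1}(y)$ with $s_2'=\dots=s_d'=0$. Its residue field is $\kappa$, and its value group is $|k^\times|\times|h|^{\mathbb Z}$. Let $\ord_x\colon k(x)^\times\to\mathbb Z$ be the exponent of $|h|$.

\begin{thm}\label{thm:explicit}
Assume that $y$ is non-degenerate and that $f^*h\ne h$ in $k(x)$. Then $D=\Phi\cap\lambda^{-1}(y)$ is open and closed in $\Phi$, and
\[
\loc_D(f)=\ord_x\Bigl(1-\frac{f^*h}{h}\Bigr).
\]
\end{thm}

\subsection{Proof of Theorem \ref{thm:explicit}}
Shrink $Y''$ and $Y'$ so that $(h,s)$ is \'etale on $Y''$, and $y$ is the only common zero of the $s_i'$ on $Z\cap Y'$. On $\lambda^{-1}Y''\times\lambda^{-1}Y'$, with points written $(z_1,z_2)$, put
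\[
\phi_1=1-\frac{f^*h(z_2)}{h(z_1)},\qquad \phi_i=s_i(z_1)-f^*s_i(z_2)\quad(2\le i\le d).
\]
Let $G\subset P$ be the graph $\{z_1=f(z_2)\}$. Since $(h,s)$ is \'etale, $G$ is open and closed in the common zero locus of the $\phi_i$. The rest of this locus does not meet $\lambda^{-1}(y,y)$. Let $O$ be the open set obtained by removing that rest, and put
\[
N=O\cap\{\phi_2=\dots=\phi_d=0\}.
\]
A point of $N\cap\Theta$ specializes to a point of $\delta(Z)$ at which all $s_i'$ vanish. Hence $N\cap\Theta\subset\lambda^{-1}(y,y)$, and $N\cap\Theta$ is closed in $\Theta$. In particular $D=\partial\Phi\cap\lambda^{-1}Y'$ is open and closed in $\partial\Phi$, and its image is $C=G\cap O\cap\Theta$.

The only point of $N\cap\delta(\partial X)$ is $\delta(x)$, and $\phi_1\ne0$ there. So $C\cap\Delta=\varnothing$, and $D$ is open and closed in $\Phi$.

Next we construct the class $\beta$ of Lemma \ref{lem:linking}. We have $\cB=\mathcal L(d)[2d]$, where $\mathcal L=R(j\times1)_*(1\times j)_!\Lambda$. On $O\cap(X\times\partial X)$ we have $|\phi_1-1|<1$. So the Kummer torsor of $\phi_1$ has a canonical section on this closed subset, namely the root congruent to $1$. The trivialized torsor is a class
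\[
\{\phi_1\}\in H^1\bigl(O\setminus\{\phi_1=0\},\mathcal L(1)\bigr).
\]
For $i\ge2$, let $[\phi_i]\in H^2_{\{\phi_i=0\}}(O,\Lambda(1))$ be the coboundary of the Kummer class of $\phi_i$. Put
\[
\beta=\{\phi_1\}\cup[\phi_2]\cup\dots\cup[\phi_d]\in H^{2d-1}_{N\setminus G}\bigl(O\setminus G,\mathcal L(d)\bigr).
\]
Its coboundary lies in
\[
H^{2d}_G\bigl(O,\mathcal L(d)\bigr)=H^{2d}_G\bigl(O\cap(X\times X),\Lambda(d)\bigr).
\]
There it is the product of the classes of $d$ divisors that meet transversally in $G$. So it is the cycle class of $G$, up to a sign depending only on $d$. Restrict $\beta$ to $\Theta$, and extend it by zero, which is possible because $N\cap\Theta$ is closed. We obtain a class in $H^{-1}(\Theta\setminus C,\cB)$ with coboundary $\pm c_D$.

Now apply Lemma \ref{lem:linking}. To compute $\partial_X$ we may use the maps $\delta^*\mathcal L\to Rj_*\Lambda\leftarrow\Lambda$, which are the identity over $X$. Under them, $\delta^*\beta$ corresponds to
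\[
\{1-f^*h/h\}\cup[s_2']\cup\dots\cup[s_d']\in H^{2d-1}_x\bigl(\partial X,\Lambda(d)\bigr).
\]
As the product of the $[s_i']$ is supported at $x$, the first factor matters only through its restriction to $x$. The group $H^1(\{x\},\Lambda(1))$ is computed by Kummer theory in the henselization of $k(x)$. There, constants and units of the valuation ring are $\ell^n$-th powers. So $\{e\}=\ord_x(e)\{h\}$ for every $e\in k(x)^\times$, and
\[
\loc_D(f)=\pm\ord_x(1-f^*h/h)\cdot\Tr_X\partial_X\bigl(\{h\}\cup[s_2']\cup\dots\cup[s_d']\bigr).
\]
The last class is the pull-back of the corresponding class on $\partial X_0$ under the \'etale morphism given by $(h,s')$. This morphism identifies the two supports. Trace maps are compatible with \'etale morphisms \cite[Proposition 2.1]{Mi}. Therefore
\[
\loc_D(f)=\varepsilon_d\cdot\ord_x(1-f^*h/h)
\]
for a constant $\varepsilon_d\in\Lambda$ that does not depend on $X$, $f$ or $y$.

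To determine $\varepsilon_d$, take $X=X_0$ and $f(T,s)=(T+1,0)$. This map is proper and has trace $1$. The set $\Phi$ lies in the tube of the non-degenerate point $y_0$, and $1-f^*h/h=1/(T+1)$ has order $1$. Theorem \ref{thm:LTF} gives $\varepsilon_d=1$.\qed

\subsection{Open adic curves}
\begin{cor}
Let $X$ be a smooth curve, and assume that $\Fix f$ is proper. Let $x\in\partial X$ be fixed by $f$, and let $h\in k(x)^+$ be any element whose value is the largest value less than $1$. Then the local term $\loc(x)$ of \cite[\S3.4]{Mi} satisfies
\[
\loc(x)=\loc_{\{x\}}(f)=\ord_x(1-f^*h/h).
\]
\end{cor}

\begin{proof}
By the reduced fiber theorem \cite{BLR} we may choose $U$ reduced. Choose $Y$ smooth along $Z$, with $Z$ reduced. Then $\lambda$ maps $\partial X$ bijectively onto $Z$. For $y=\lambda(x)$, the local ring of $\fX_Y$ at $y$ is $\mathcal O^+_{\ol X,x}$. So the given $h$ is a coordinate at $y$, and non-degeneracy is automatic.

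If $f^*h=h$ in $k(x)$, then $\phi_1$ vanishes at $\delta(x)$ and at its generization. Then $x$ lies in the closure of $\Fix f$, contrary to properness. Theorem \ref{thm:explicit} therefore gives the second equality.

Since $\kappa(x')=\kappa$ for all $x'\in\partial X$, the set $\Theta$ is the disjoint union of the sets $x'\times x'$. Mieda lifts the class of the graph along $\tau$ to a class $[f]_\partial$ with coefficients in $\cA$. Its support is the union of the graph and the sets $f(x')\times x'$. On $\Delta^+$, the set $x\times x$ is open and closed in this support, and $\tau$ sends the corresponding component of $[f]_\partial$ to the image of $c_{\{x\}}$. By definition, $\loc(x)$ is obtained by restricting this component to $\Delta$ and applying $\Tr_X$. That operation is $\int\circ\,\tau$, which proves the first equality.
\end{proof}

Thus Mieda's local term is an integer independent of $\ell$, and it depends only on the endomorphism of the valuation ring $k(x)^+$ induced by $f$. It is expressed by the value of $f^*h/h-1$, the invariant on which Huber's ramification theory \cite{Hu2} is built.

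\end{document}
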